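\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Choice and the Open Mapping Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb N}}
\def\IR{{\mathbb R}}
\def\IQ{{\mathbb Q}}
\def\MM{{\mathcal M}}
\def\In{\subseteq}
\def\TO{\Longrightarrow}
\def\C{{\mathsf C}}
\def\ioC{{\mathsf{ioC}_\IN}}
\def\RCA{{\mathsf{RCA}}}
\def\WKL{{\mathsf{WKL}}}
\def\OMT{{\mathsf{OMT}}}
\def\IMT{{\mathsf{IMT}}}
\def\CGT{{\mathsf{CGT}}}
\def\AMT{{\mathsf{AMT}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We determine the logical strength of the open mapping theorem for separable Banach spaces, and we separate it from the inverse mapping theorem and the closed graph theorem. In the Weihrauch lattice all three are equivalent to choice on the natural numbers, which suggests that they are provable in $\RCA_0$. We show that none of them is. Over $\RCA_0$ the open mapping theorem is equivalent to the principle that infinitely many members of any sequence of choice problems on the natural numbers can be solved. Hence it is not provable in $\WKL_0$, and it has the same $\omega$--models as the atomic model theorem. The inverse mapping theorem and the closed graph theorem are strictly weaker. They hold in the computable sets, relative to every oracle, and yet they fail in an $\omega$--model of $\RCA_0$. In particular, they are not equivalent to any $\Pi^1_2$ sentence.
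\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The open mapping theorem $\OMT$, the inverse mapping theorem $\IMT$ and the closed graph theorem $\CGT$ are among the basic principles of functional analysis. All three have the logical form
\[(\forall\mbox{ linear }T)(T\in D\TO(\exists c\in\IN)\ c\mbox{ is a suitable bound for }T),\]
where the premise $D$ says that $T$ is surjective, bijective or everywhere defined. Brattka and Gherardi \cite{BG11} proved that in each case the problem of finding $c$ is Weihrauch equivalent to choice on the natural numbers $\C_\IN$. The same holds for the uniform boundedness theorem. In the dictionary between choice problems and reverse mathematics \cite[Table~1]{BG21}, the problem $\C_\IN$ stands for $\Sigma^0_1$--induction, which is part of the base system $\RCA_0$. Indeed, $\RCA_0$ proves the uniform boundedness theorem \cite[Theorem~II.10.8]{Sim09}.

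A Weihrauch reduction can take the premise for granted, and for $\C_\IN$ this matters. Brattka and Gherardi \cite{BG21} showed that $\C_\IN$ is strictly weaker than its completion $\overline{\C_\IN}$, the version that is independent of the premise. However, even the completion has computable solutions. A proof in a weak system faces a further difficulty: it can use surjectivity only for those points that the system can produce.

For the three theorems this difficulty was already visible in the work of Brown and Simpson \cite{BS93}. They proved the open mapping theorem and the closed graph theorem in a system $\RCA_0^+$ that provides generic sets. To the best of our knowledge it has remained open since then whether $\RCA_0$ or $\WKL_0$ suffices, and no lower bound has been known.

Hence we ask: how strong are these theorems, and does their Weihrauch degree predict it? We obtain the following answers, which are summarized in Table~\ref{tab:results}.

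\begin{itemize}
\item Over $\RCA_0$, the theorem $\OMT$ is equivalent to {\em infinitely often choice} $\ioC$: for every sequence of non-empty $\Pi^0_1$ sets $A_n\In\IN$ there is a function $g$ with $g(n)\in A_n$ for infinitely many $n$. This holds already for operators on $\ell_2$ (Theorem~\ref{thm:OMT}). In particular, $\WKL_0$ does not prove $\OMT$.
\item $\IMT$ and $\CGT$ hold in every principal Turing ideal (Theorem~\ref{thm:principal}). Hence they do not imply $\OMT$ over $\RCA_0$.
\item Nevertheless, $\IMT$ and $\CGT$ fail in some $\omega$--model of $\RCA_0$ (Theorem~\ref{thm:IMT}). Hence they cannot be replaced by any statement with an arithmetical premise and arithmetically specified solutions.
\end{itemize}

We do not decide whether $\WKL_0$ proves $\IMT$.

\begin{table}[htb]
\begin{center}
\small
\begin{tabular}{lcccc}
 & Weihrauch & true in the & provable & provable\\
theorem & degree & computable sets & in $\RCA_0$ & in $\WKL_0$\\\hline
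uniform boundedness & $\C_\IN$ & yes & yes & yes\\
$\IMT$, $\CGT$ & $\C_\IN$ & {\bf yes} & {\bf no} & ?\\
$\OMT$ & $\C_\IN$ & {\bf no} & {\bf no} & {\bf no}\\[0.2cm]
\end{tabular}
\end{center}
\caption{Banach's principles; bold entries are proved here}
\label{tab:results}
\end{table}

The proofs build on the following earlier ideas.

\begin{enumerate}
\item[(a)] The version of the Baire category theorem used in \cite{BS93} corresponds to the genericity principle $\Pi^0_1{\mathsf G}$ of Hirschfeldt, Shore and Slaman \cite{HSS09}; see \cite{BHK18} for its Weihrauch degree. Its connection with the atomic model theorem $\AMT$ and with functions that escape limit computable bounds is due to Csima, Hirschfeldt, Knight and Soare \cite{CHKS04} and Conidis \cite{Con08}. The upper bound in Proposition~\ref{prop:refuting} is an argument of their kind.
\item[(b)] It is known that a computable bijective operator has a computable inverse \cite{Bra09}. That result assumes bijectivity on all points and then applies the classical theorem. In Theorem~\ref{thm:principal} we only have bijectivity on the computable points. There we code c.e.\ sets by series, as in the First Main Theorem of Pour-El and Richards \cite{PR89}.
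\item[(c)] The idea of hiding generic objects among finite imitations, which underlies Theorem~\ref{thm:IMT}, goes back to Steel's tagged trees \cite{Ste78}. We do not use any result about Steel forcing.
\end{enumerate}

In section~\ref{sec:Banach} we fix the formulations of the three theorems, and in section~\ref{sec:choice} we introduce infinitely often choice. In section~\ref{sec:OMT} we classify the open mapping theorem. In section~\ref{sec:principal} we prove the inverse mapping theorem in principal ideals. Section~\ref{sec:conditions} provides the finite conditions from which we build, in section~\ref{sec:failure}, a model where it fails.

\section{Banach Spaces and Bounded Operators}
\label{sec:Banach}

We use the coding of \cite[Section~II.10]{Sim09}. A separable Banach space $X$ is given by a countable $\IQ$--vector space $D_X$ with a seminorm, and its points are given by fast Cauchy sequences in $D_X$. An {\em operator} $T:X\to Y$ is always linear and bounded, and it is given by its values on $D_X$ and a bound.

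\begin{definition}[Banach's principles]
We consider the following statements about separable Banach spaces $X,Y$.
\begin{enumerate}
\item $\OMT$: every surjective operator $T:X\to Y$ is {\em open}, i.e., there is a $c$ such that every $y$ with $\|y\|<1$ has a preimage $x$ with $\|x\|<c$.
\item $\IMT$: for every bijective operator $T:X\to Y$ there is a $c$ such that $\|x\|\leq c\|Tx\|$ for all $x$.
\item $\CGT$: if a closed subspace $G\In X\times Y$, given by a dense sequence, is the graph of a total map $X\to Y$, then there is a $c$ such that $\|y\|\leq c\|x\|$ for all $(x,y)\in G$.
\end{enumerate}
\end{definition}

Once $c$ is available, $\RCA_0$ provides codes for the images of open sets, for the inverse operator and for the operator with graph $G$, respectively. So these are the usual statements.

\begin{lemma}[Closed graphs]
\label{lem:graphs}
$\RCA_0$ proves $\OMT\TO\IMT$ and $\IMT\iff\CGT$.
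\end{lemma}
\begin{proof}
The first implication follows by scaling. To obtain $\CGT$ from $\IMT$, we apply the latter to the projection $G\to X$. For the converse we use the closure of $\{(Tu,u):u\in D_X\}$, whose points are exactly the pairs $(Tx,x)$.
\end{proof}

The usual derivation of $\OMT$ from $\IMT$ passes to the quotient by the kernel, whose norm need not exist in $\RCA_0$. We will see that no other derivation is possible there.

The $\omega$--models of $\RCA_0$ are the Turing ideals. An ideal is {\em principal} if it consists of all sets computable from a single oracle. A space or an operator coded in an ideal $\MM$ also determines an actual Banach space or operator. The points of the space in the sense of $\MM$ are those that have a name in $\MM$.

\section{Infinitely Often Choice}
\label{sec:choice}

An instance of $\C_\IN$ is a non-empty set $A\In\IN$, given by an enumeration of its complement, and a solution is a member of $A$. Solving all members of a sequence of instances is as hard as computing the Turing jump. We ask for much less.

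\begin{definition}[Infinitely often choice]
$\ioC$ is the statement that for every sequence $(A_n)_{n\in\IN}$ of instances of $\C_\IN$ there is a $g:\IN\to\IN$ with $g(n)\in A_n$ for infinitely many $n$. We use the same symbol for the problem of finding $g$.
\end{definition}

We call $f:\IN^2\to\IN$ an {\em approximation} if $s\mapsto f(n,s)$ is non-decreasing and bounded for every $n$. By $\Sigma^0_1$--induction it is then eventually constant, and we write $f(n)$ for its final value. The function $n\mapsto f(n)$ need not exist in $\RCA_0$. We say that $g$ {\em escapes} $f$ if $g(n)>f(n)$ for infinitely many $n$. We can always take such a $g$ to be increasing.

\begin{lemma}[Escape]
\label{lem:escape}
Over $\RCA_0$, the principle $\ioC$ is equivalent to the statement that every approximation is escaped by some function. The two associated problems are Weihrauch equivalent.
\end{lemma}
\begin{proof}
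Given $f$, we apply $\ioC$ to $A_n:=\{m:(\forall s)\,f(n,s)<m\}$. Conversely, given $(A_n)_n$, let $a(n,s)$ be the least number that has not been removed from $A_n$ by stage $s$. Let $f(n,s)$ be the last stage $t\leq s$ at which $a(n,t)$ changed, or $0$ if there is none. Then $f$ is an approximation, and $g(n)>f(n)$ implies $a(n,g(n))\in A_n$.
\end{proof}

\begin{lemma}[Failure of escape]
\label{lem:failure}
$\ioC$ fails in every principal ideal and in some $\omega$--model of $\WKL_0$.
\end{lemma}
\begin{proof}
Let $f(n,s)$ be the maximum of $0$ and of those values $\varphi_e^Z(n)$ with $e\leq n$ that are computed within $s$ steps. No total $Z$--computable function escapes $f$. By iterating the hyperimmune-free basis theorem \cite{JS72} one obtains an $\omega$--model of $\WKL_0$ in which every function is bounded by a computable one. No function in this model escapes the approximation for $Z=\emptyset$.
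\end{proof}

\section{The Open Mapping Theorem}
\label{sec:OMT}

We start with the lower bound. The idea is to build a compact operator whose range contains all points with sufficiently fast decaying coordinates. By $e_0,e_1,\dots$ we denote the unit vectors of a sequence space.

\begin{proposition}[A compact surjection]
\label{prop:lower}
$\RCA_0$ proves that if $\ioC$ fails, then there is a surjective operator $T:\ell_2\to\ell_2$ that is not open.
\end{proposition}
\begin{proof}
Let $f_0$ be an approximation that no function escapes. We put
\[f(n,s):=\min_{m\geq n}\max(m,f_0(m,s)).\]
Only the $m\leq\max(n,f_0(n,s))$ matter here. So $f$ exists, and it is an approximation that is also non-decreasing in $n$. Let $g$ be increasing, with $g(m)\leq f_0(m)$ for all $m\geq n_0$. For $n\geq n_0$, $\Sigma^0_1$--bounding yields an $s$ with $f_0(m,s)\geq g(n)$ for all $m$ with $n\leq m<g(n)$. Then $f(n,s)\geq g(n)$. Thus no function escapes $f$.

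Let $(n_j,i_j)_{j\in\IN}$ enumerate the infinite $\Sigma^0_1$ set $\{(n,i):i<f(n)\}$ without repetitions. We define
\[Te_j:=2^{-n_j}e_{i_j}.\]
On the coordinates $j$ with $n_j=n$ this is $2^{-n}$ times an isometry. Hence $T$ is an operator with $\|T\|\leq2$.

Let $i=f(n)$. Then $i_j=i$ implies $n_j>n$. So $Tx=e_i$ implies $1\leq\sum_{m>n}2^{-m}\|x\|$, i.e., $\|x\|\geq2^n$. Hence $T$ is not open.

Now let $y\in\ell_2$. We write $y=\lim y_n$ with finitely supported rational $y_n$ such that $\|y_{n+1}-y_n\|\leq4^{-n}$. Let $g$ be increasing and such that $y_0,\dots,y_{n+1}$ are supported below $g(n)$. There is an $n_0$ with $g(n)\leq f(n)$ for all $n\geq n_0$. For these $n$ we can search for the indices $j$ of all pairs $(n,i)$ with $i<g(n)$. In this way we find $v_n$ with $Tv_n=y_{n+1}-y_n$ and $\|v_n\|\leq2^{-n}$, and we find $v$ with $Tv=y_{n_0}$. Then $v+\sum_{n\geq n_0}v_n$ is a preimage of $y$.
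\end{proof}

For the upper bound we cannot go through the Baire category theorem, since we have only $\Sigma^0_1$--induction. Instead we use linearity to make the choice problems independent of the earlier steps of the construction.

\begin{proposition}[Openness from choice]
\label{prop:upper}
$\RCA_0+\ioC$ proves $\OMT$.
\end{proposition}
\begin{proof}
Let $T:X\to Y$ be surjective. Let $A_n$ be the set of codes of pairs $(u,k)\in D_X\times\IN$ with
\[\|Tu\|\leq2^{-n}\quad\mbox{and}\quad(\forall v\in D_X)(\|v\|<n\TO\|Tu-Tv\|\geq2^{-k}).\]
These sets are uniformly $\Pi^0_1$, and $A_{n+1}\In A_n$.

Suppose first that some $A_n$ is empty. Since $T(D_X)$ is dense, scaling shows that for each $y$ with $\|y\|<2^{-n-i}$ there is a $v\in D_X$ with $\|v\|<n2^{-i}$ and $\|y-Tv\|<2^{-n-i-1}$. Given $y$ with $\|y\|<2^{-n}$, we successively search for such vectors $v_i$ for the remainders $y-\sum_{l<i}Tv_l$. All searches terminate by $\Sigma^0_1$--induction, and $\sum_iv_i$ is a preimage of $y$ of norm at most $2n$. So $T$ is open.

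It remains to refute the assumption that all $A_n$ are non-empty. Let $a(n,s)$ be as in the proof of Lemma~\ref{lem:escape}. Let $f(n,s)$ be the last stage $t\leq s$ at which one of $a(0,t),\dots,a(n,t)$ changed, or $0$ if there is none. Any element of $A_n$ bounds all these numbers, so $f$ is an approximation. Let $g$ be an increasing function that escapes $f$.

We define $n_0<n_1<\cdots$ and pairs $(u_i,k_i)$, starting with $n_0:=0$ and $n_1:=1$. Given $n_{i+1}$, let $(u_i,k_i)$ be the pair with code $a(n_i,g(n_{i+1}))$. Using a rational approximation of $\|Tu_i\|$, we verify either $\|Tu_i\|<2^{-n_i+1}$ or $\|Tu_i\|>2^{-n_i}$. In the second case we replace $u_i$ by $0$. Then we choose $n_{i+2}>n_{i+1}$ with
\[n_{i+2}\geq k_i+3\quad\mbox{and}\quad n_{i+2}>i+2+\sum_{l\leq i}\|u_l\|.\]
If $g(n)>f(n)$ and $n_i\leq n<n_{i+1}$, then $g(n_{i+1})>f(n)$, and hence $(u_i,k_i)\in A_{n_i}$. So this membership holds for infinitely many $i\in E$, where $E$ is either the set of even or the set of odd numbers.

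The point $y:=\sum_{l\in E}Tu_l$ exists, and it has a preimage $x$. We fix $i\in E$ with $i>\|x\|+2$ and $(u_i,k_i)\in A_{n_i}$. Then $v:=x-\sum_{l\in E,\,l<i}u_l$ satisfies
\[\|v\|<i+\sum_{l\leq i-2}\|u_l\|<n_i\quad\mbox{and}\quad\|Tv-Tu_i\|\leq\sum_{l\geq i+2}2^{-n_l+1}\leq2^{-k_i-1}.\]
A sufficiently good approximation of $v$ in $D_X$ contradicts $(u_i,k_i)\in A_{n_i}$.
\end{proof}

The two propositions yield the classification.

\begin{theorem}[Open mapping theorem]
\label{thm:OMT}
Over $\RCA_0$ the following are equivalent:
\begin{enumerate}
\item $\OMT$,
\item $\OMT$ for operators $T:\ell_2\to\ell_2$,
\item $\ioC$.
\end{enumerate}
\end{theorem}

An $\omega$--model of $\RCA_0$ satisfies the escape statement of Lemma~\ref{lem:escape} if and only if it satisfies $\AMT$, and if and only if it satisfies $\Pi^0_1{\mathsf G}$ \cite{CHKS04,Con08}. Some such models do not satisfy $\WKL_0$ \cite{HSS09}. Together with Lemma~\ref{lem:failure} this places $\OMT$ outside the five main systems of reverse mathematics.

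\begin{corollary}[Independence]
\label{cor:independence}
$\OMT$ is false in the computable sets. Over $\RCA_0$ it neither implies nor follows from $\WKL_0$, and it has the same $\omega$--models as $\AMT$ and $\Pi^0_1{\mathsf G}$.
\end{corollary}

In the Weihrauch lattice this strength appears in the task of refuting the premise.

\begin{proposition}[Refuting the premise]
\label{prop:refuting}
The problem of finding a point outside the range of a given non-surjective operator $T:\ell_2\to\ell_2$ is Weihrauch equivalent to $\ioC$.
\end{proposition}
\begin{proof}
The operator in the proof of Proposition~\ref{prop:lower} is uniformly computable from any approximation $f_0$. It is not open, and hence it is not surjective. That proof turns any point outside its range into a function that escapes $f_0$.

Conversely, let $T$ be non-surjective, so that it maps bounded sets to nowhere dense sets. For a closed rational ball $B$ and $c\in\IN$ we consider the closed rational balls that are formally included in $B$ and have at most half its radius. Let $A_{B,c}$ consist of those whose center $b$ and radius $\rho$ satisfy $\|b-Tv\|\geq2\rho$ for all rational $v$ with $\|v\|<c$. This set is non-empty and $\Pi^0_1$. Its {\em guess} at stage $s$ is the first such subball that has not yet been refuted. Let $g$ be increasing and escape the time $f(n)$ by which the guesses have settled for all $c\leq n$ and all $B$ with code at most $n$.

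We start with $c=0$ and the ball $B$ with code $0$. In step $n$ we compute the guess $B'$ for $A_{B,c}$ at stage $g(n)$. If its code is at most $n$, then we replace $(B,c)$ by $(B',c+1)$. Every pair is eventually replaced, since its guesses converge. If $g(n)>f(n)$, then the pair that is current in step $n$ is replaced using a member of $A_{B,c}$. This happens for infinitely many $c$, so the balls shrink to a point outside the range of $T$.
\end{proof}

\section{Inverse Mappings in Principal Ideals}
\label{sec:principal}

The operator from Proposition~\ref{prop:lower} has a large kernel, and one might expect that a more careful construction removes it. In a principal ideal this is impossible.

\begin{theorem}[Principal ideals]
\label{thm:principal}
$\IMT$ and $\CGT$ hold in every principal Turing ideal.
\end{theorem}
\begin{proof}
We give the proof for the computable sets; it relativizes. Let $T:X\to Y$ be a computable operator that is bijective on computable points, and suppose that no bound $c$ exists. By search and normalization we obtain a computable sequence $(u_s)_s$ with $\|u_s\|=1$ and $\|Tu_s\|\leq2^{-s}$. For the $e$--th c.e.\ set $W_e$ let
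\[x_e:=\sum_{n\in W_e}4^{-n}u_{s(e,n)},\]
where $s(e,n)$ is the stage at which $n$ enters $W_e$. The points $x_e$ are uniformly $\emptyset'$--computable, and the points $Tx_e$ are uniformly computable.

If $W_e$ is computable, then so is $x_e$. The converse holds as well. If we know $W_e$ below $n$, then we can subtract the corresponding terms from $x_e$. The remainder has norm at least $\frac23\cdot4^{-n}$ if $n\in W_e$, and at most $\frac13\cdot4^{-n}$ otherwise.

By surjectivity there is a computable point $x$ with $Tx=Tx_e$. Being an index of such a point is a $\Pi^0_2$ property, so $\emptyset''$ finds one. The same oracle decides whether $x=x_e$. By injectivity on computable points, $x=x_e$ holds if and only if $x_e$ is computable. Hence $\emptyset''$ decides $\{e:W_e\mbox{ is computable}\}$. This is impossible, as this set is $\Sigma^0_3$--complete \cite[Section~IV.3]{Soa87}. So $\IMT$ holds, and $\CGT$ follows by Lemma~\ref{lem:graphs}.
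\end{proof}

\begin{corollary}[Separation]
Over $\RCA_0$ neither $\IMT$ nor $\CGT$ implies $\OMT$.
\end{corollary}

\section{Keys and Conditions}
\label{sec:conditions}

Our next goal is an ideal in which some compact operator $T:\ell_1\to\ell_1$ is bijective. We will build $T$ column by column, together with preimages $x_j$ of all points $y_j$ that can be computed from $T$ and finitely many earlier preimages. We call the $x_j$ {\em keys}. We cannot put all keys into the ideal, since two keys for the same point would yield a kernel vector. Hence we decide afterwards which keys become public. This section provides the finite approximations.

Let $B$ be the closed unit ball of $\ell_1$, and let $Q\In\ell_1$ be the set of finitely supported rational vectors. We write $\|x\|_m:=\sum_{i\geq m}|x(i)|$ for the norm of a tail. The norm of an operator $T$ on $\ell_1$ is the supremum of the norms of its {\em columns} $Te_i$. For $0<\varepsilon<1$, an {\em $(m,\varepsilon)$--vector} of $T$ is a $z\neq0$ with
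\[Tz=0\quad\mbox{and}\quad\|z\|_m\leq\varepsilon\|z\|.\]

\begin{lemma}[Stability]
\label{lem:stability}
Suppose that the columns of $T:\ell_1\to\ell_1$ tend to $0$. Then $T(B)$ is compact. If $T$ has no $(m,\varepsilon)$--vector, then there is a $\gamma>0$ such that no $T'$ with $\|T-T'\|\leq\gamma$ has one.
\end{lemma}
\begin{proof}
The ball $B$ is compact under coordinatewise convergence. As a uniform limit of its finite sections, $T$ is continuous on $B$ from this topology to the norm topology. The set $R:=\{z:\sum_{i<m}|z(i)|=1-\varepsilon,\ \|z\|_m\leq\varepsilon\}$ is closed in $B$, and every $z\neq0$ with $\|z\|_m\leq\varepsilon\|z\|$ has a multiple in $R$. So any positive $\gamma<\inf_{z\in R}\|Tz\|$ will do.
\end{proof}

From now on a {\em name} is a finite or infinite sequence $p_0,p_1,\dots$ in $Q$ with $\|p_{n+1}-p_n\|\leq2^{-n-1}$. An infinite name has a limit $x$ with $\|x-p_n\|\leq2^{-n}$. A finite name $(p_0,\dots,p_l)$ has {\em tip} $p_l$ and {\em step} $2^{-l-1}$. When we use a key as an oracle, we mean its name. When we use $T$ as an oracle, we mean its sequence of columns.

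Keys are numbered $1,2,\dots$. Key $j$ will come with a set $F_j\In\{1,\dots,j-1\}$ and a Turing functional $\Phi_j$, whose oracles are $T$ and the $x_i$ with $i\in F_j$. We cut off the output $a_0,a_1,\dots$ of $\Phi_j$ as soon as it ceases to be a name. If the output is infinite, then we say that $y_j$ is {\em defined}, and $y_j$ is its limit.

\begin{definition}[Conditions]
A {\em state of level $k$} is a tuple $\sigma=(\tau,\xi_1,\dots,\xi_k)$. Here $\tau$ is a finite, linearly independent sequence of columns in $Q$ of norm less than $1$. Each $\xi_j$ is a non-empty finite name whose entries are supported below $|\tau|$.

Let $\xi_j$ have tip $p$ and step $r$. Key $j$ is {\em $\eta$--close} in $\sigma$ if $\Phi_j$ computes from the finite oracles in $\sigma$ an entry $a_n$ with
\[\|a_n-\tau p\|+2^{-n}<\eta r.\]

A {\em condition} is a pair $q=(\sigma_q,\eta_q)$ of a state and a rational $\eta_q\in(0,1]$ such that all keys are $\eta_q$--close in $\sigma_q$. For conditions of the same level we write $q'\leq q$ if $\sigma_{q'}$ extends $\sigma_q$ in every component, all new columns have norm less than $\eta_q$, and $\eta_{q'}\leq\eta_q$.
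\end{definition}

Closeness of key $j$ is preserved if we increase $\eta$, and also if we extend the state without changing $\xi_j$. Deleting the last keys restricts a condition to a lower level, and this preserves $\leq$. We write $q^-$ for $q$ without its last key. We say that $q$ {\em computes} a value of a functional if the computation only uses the finite oracles in $\sigma_q$.

\begin{definition}[Worlds]
A {\em world below $q$} is the limit $(T,x_1,\dots,x_k)$ of a sequence $q\geq q_0\geq q_1\geq\cdots$ in which $\eta_{q_i}\to0$ and the lengths of all components tend to infinity. Its {\em level} is the level $k$ of $q$.
\end{definition}

In every world the columns of $T$ tend to $0$, and $\|T\|\leq1$. By closeness, $y_j$ is defined and $Tx_j=y_j$ for all $j\leq k$. The operators of two worlds below $q$ have distance at most $2\eta_q$. Hence Lemma~\ref{lem:stability} yields:
\begin{equation}
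\tag{S}
\parbox{0.85\textwidth}{If some world below $q$ has no $(m,\varepsilon)$--vector, then there is a $q'\leq q$ such that no world below $q'$ has one.}
\end{equation}

When we introduce key $j$, we will also fix a condition $b_j$ of level $j-1$ and a constant $C_j$. A world of level $j-1$ is called {\em regular} if $y_j$ is defined in it, and either $y_j\notin T(\ell_1)$ or $y_j\in C_jT(B)$. We will arrange:
\begin{equation}
\tag{R}
\mbox{Below every $h\leq b_j$ there is a regular world.}
\end{equation}
For the rest of this section we assume (R) for all keys that occur. We only consider conditions whose restriction to level $j-1$ is below $b_j$ for each of their keys $j$. This property is inherited by extensions.

The next lemma says that a single column suffices to make a key as close as we like.

\begin{lemma}[One column]
\label{lem:column}
Let $q$ be a condition of level $j\geq1$, let $\xi_j$ have tip $p$ and step $r$ in $q$, and let $\theta\in(0,\eta_q]$ be rational. The following holds for all sufficiently large $n$. Let $h\leq q^-$ compute the entry $a_n$ of $\Phi_j$, and let $\tau$ be its sequence of columns, of length $s$. Then there is a $c\in Q$ with
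\[\|c-(a_n-\tau p)/r\|<\theta/4\]
such that appending $c$ to $\tau$ and $p+re_s$ to $\xi_j$ turns $(\sigma_h,\xi_j)$ into a state $\sigma'$ in which key $j$ is $\theta$--close. Moreover, $(\sigma',\eta_q)\leq q$. If $\eta_h\leq\theta$, then also $(\sigma',\theta)\leq q$.
\end{lemma}
\begin{proof}
Let $n$ be at least the index that witnesses closeness in $q$, and let $2^{-n}<\theta r/4$. Then $\|a_n-\tau p\|<\eta_qr$. So we can choose $c$ as displayed, with $\|c\|<\eta_q$ and outside the span of $\tau$. The new step is $r/2$, and $\|a_n-\tau p-rc\|+2^{-n}<\theta r/2$. The other keys remain $\eta_h$--close.
\end{proof}

\begin{lemma}[Existence of worlds]
\label{lem:worlds}
For every condition $q$ and every rational $\theta\in(0,\eta_q]$ there is a $q'\leq q$ with $\eta_{q'}=\theta$ in which all components are longer. In particular, there is a world below $q$.
\end{lemma}
\begin{proof}
We use induction on the level $j$. For $j=0$ we append a small column. For $j\geq1$, property (R) provides conditions $h\leq q^-$ that compute arbitrarily late entries of $\Phi_j$. By Lemma~\ref{lem:column} we obtain a condition $q_1=(\sigma',\eta_q)\leq q$ in which $\xi_j$ is longer and key $j$ is $\theta$--close. We apply the induction hypothesis to $q_1^-$ and $\theta$, and then we put this $\xi_j$ back.
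\end{proof}

A world below $q^-$ ignores the last key of $q$. However, we can follow such a world for as long as we like and then revive the key with one column. This links consecutive levels.

\begin{lemma}[Revival]
\label{lem:revival}
Let $q$ be a condition of level $j\geq1$ in which $\xi_j$ has tip $p$ and step $r$. Suppose that every world below $q$ has an $(m,\varepsilon)$--vector. Then in every world below $q^-$ in which $y_j$ is defined, there are $z\in\ell_1$ and $\lambda\in\IR$ with
\[Tz+\lambda\,\frac{y_j-Tp}{r}=0,\qquad\|z\|+|\lambda|=1,\qquad\|z\|_m+|\lambda|\leq\varepsilon.\]
\end{lemma}
\begin{proof}
We fix such a world and put $c^*:=(y_j-Tp)/r$. For $s\geq m$ let $T_s$ arise from $T$ by inserting the column $c^*$ at position $s$. If there are no $z,\lambda$ as required, then $T_s$ has no $(m,\varepsilon)$--vector. Let $\gamma$ be as in Lemma~\ref{lem:stability}. The same $\gamma$ works for all $s\geq m$, since the $T_s$ differ by permutations of the coordinates from $m$ on.

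We fix a positive rational $\theta\leq\min(\eta_q,\gamma/2)$. In the sequence that defines our world we take an $h$ that has $s\geq m$ columns, satisfies $\eta_h\leq\theta$ and computes a sufficiently late entry of $\Phi_j$. Lemma~\ref{lem:column} yields $(\sigma',\theta)\leq q$ with a new column $c$ such that $\|c-c^*\|<\theta$. Let $T'$ be the operator of a world below $(\sigma',\theta)$. The first $s$ columns of $T'$ and $T_s$ agree, and the columns after position $s$ have norm less than $\theta$ in both operators. So $\|T'-T_s\|\leq2\theta\leq\gamma$, and $T'$ has no $(m,\varepsilon)$--vector. This contradicts the assumption.
\end{proof}

\section{Failure of the Inverse Mapping Theorem}
\label{sec:failure}

We now build the operator. We consider Turing functionals $\Psi$ that compute partial functions $\IN\to\IN$ from $T$ and finitely many keys.

\begin{definition}[Certification]
Let all keys used by $\Psi$ be present in $q$. Then $q$ {\em certifies} $\Psi$ if, whenever $q'\leq q$ computes $\Psi(n)=m$ for some $n\geq1$, every world below $q'$ has an $(m,2^{-n})$--vector.
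\end{definition}

We construct a sequence of conditions of non-decreasing level, starting at level $0$ with no columns and $\eta=1$. Each condition, restricted to the level of its predecessor, is below that predecessor. There are countably many tasks of the following two kinds, and we list each of them infinitely often. A task is skipped if it mentions a key that has not yet been introduced. Let $q$ be the current condition, of level $k$.

\medskip\noindent
{\em Testing a functional $\Psi$.} If $q$ certifies $\Psi$, then we do nothing. Otherwise we use (S) to pass to a $q'\leq q$ that computes some $\Psi(n)=m$ with $n\geq1$, and below which no world has an $(m,2^{-n})$--vector.

\medskip\noindent
{\em Providing a key for a functional $\Phi$.} Here $\Phi$ outputs a name, and its oracles are $T$ and the keys in a finite set $F$. If there are $n$ and $h\leq q$ such that no extension of $h$ computes the $n$--th entry of $\Phi$, then we pass to $h$. Otherwise we introduce key $j:=k+1$ with $F_j:=F$ and $\Phi_j:=\Phi$. By Lemma~\ref{lem:worlds}, below every $h\leq q$ there is now a world in which $y_j$ is defined. To obtain (R) we distinguish two cases.
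\begin{enumerate}
\item There are $h\leq q$ and $C$ such that $y_j\in CT(B)$ in all worlds below $h$ in which $y_j$ is defined. Then we put $b_j:=h$ and $C_j:=C$.
\item Otherwise we put $b_j:=q$ and $C_j:=1$. Given $h\leq q$ and $C$, there is a world below $h$ in which $y_j$ has positive distance from the compact set $CT(B)$. A late condition $h'$ in its defining sequence determines $T$ and $y_j$ so precisely that $y_j\notin CT(B)$ in all worlds below $h'$ in which $y_j$ is defined. We do this for $C=1,2,\dots$ in turn. In between we compute further entries of $\Phi_j$ and apply Lemma~\ref{lem:worlds}. This gives a world below $h$ with $y_j\notin T(\ell_1)$.
\end{enumerate}
It remains to start the name of the new key. We take an $h\leq b_j$ that computes an entry $a_n$ with $2^{-n}<\eta/4$, where $\eta:=\eta_{b_j}$. For a large integer $N$ we append a column $c$, independent of the earlier ones, with $\|c\|<\eta$ and $\|a_n-Nc\|<\eta/4$. If $s$ is its position, then we put $\xi_j:=(Ne_s)$. With the bound $\eta$ this is a condition of level $j$, and we pass to it.

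\medskip
After each task we use Lemma~\ref{lem:worlds} to halve $\eta$ and to lengthen all components. We call the conditions in our sequence and their restrictions {\em constructed}. In the limit we obtain an operator $T$ and keys $x_1,x_2,\dots$. For every $k$ the tuple $(T,x_1,\dots,x_k)$ is a world below all constructed conditions of level $k$. We call it the {\em final world} of that level.

For an oracle $V$ we call $u\in\ell_1$ {\em $V$--bounded} if there is a $V$--computable function $g$ with $\|u\|_{g(n)}\leq2^{-n}$ for all $n$. The $V$--bounded vectors form a linear space that contains all $V$--computable ones.

\begin{definition}[Public keys]
\label{def:public}
We define by recursion which keys are {\em public}. Let $V_k$ be the join of $T$ and of all public keys $x_j$ with $j\leq k$. Key $j$ is public if all keys in $F_j$ are public and there is no pair $(u,\mu)\in\ell_1\times\IR$ other than $(0,0)$ such that $Tu=\mu y_j$ and $u$ is $V_{j-1}$--bounded.
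\end{definition}

The following proposition is the core of the argument. It removes the keys from a certified functional one at a time.

\begin{proposition}[Elimination of keys]
\label{prop:elimination}
Let $\Psi$ be a functional whose oracles are among $T$ and the public keys up to $j$, and suppose that $\Psi$ is total in the final world. Then no constructed condition of level $j$ certifies $\Psi$.
\end{proposition}
\begin{proof}
We use induction on $j$. Suppose that the constructed condition $q$ certifies $\Psi$.

Let $j=0$. Some $h\leq q$ computes $\Psi(1)=m$ and has at least $m$ columns. These columns $\tau$ are independent, so the operator that consists of $\tau$ followed by zero columns has no $(m,\frac12)$--vector. By Lemma~\ref{lem:stability} the same holds in all worlds below $(\tau,\theta)$ for small $\theta$. This is a contradiction.

Now let $j\geq1$, let $\xi_j$ be the name of key $j$ in $q$, and write $y:=y_j$. We find a functional $\Psi'$ that does not use key $j$, satisfies the hypotheses at level $j-1$ and is certified by $q^-$. This contradicts the induction hypothesis. By (S) and (R) it suffices to verify certification by $q^-$ in regular worlds.

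\medskip\noindent
{\em Case 1: key $j$ is not public.} Let $\xi_j$ have tip $p$ and step $r$. We put $D:=1+(C_j+\|p\|)/r$, choose $d$ with $2^d\geq2D$, and let $\Psi'(n):=\Psi(n+d)$.

Suppose that $h\leq q^-$ computes $\Psi'(n)=m$, and put $\varepsilon:=2^{-n-d}$. The state $(\sigma_h,\xi_j)$ with the bound $\eta_q$ is a condition $q'\leq q$ that computes $\Psi(n+d)=m$, and $h\leq(q')^-$. Hence Lemma~\ref{lem:revival} provides $z,\lambda$ in each regular world below $h$. If $\lambda=0$, then $z$ is an $(m,2^{-n})$--vector. Otherwise $y$ is in the range of $T$, so $y=Tw$ for some $w$ with $\|w\|\leq C_j$. Then $z':=z+\lambda(w-p)/r$ satisfies
\[Tz'=0,\qquad\|z'\|_m\leq D\varepsilon\leq2^{-n-1},\qquad\|z'\|\geq1-D\varepsilon\geq\tfrac12.\]
So $z'$ is an $(m,2^{-n})$--vector, and $q^-$ certifies $\Psi'$.

\medskip\noindent
{\em Case 2: key $j$ is public.} For pairs $v=(u,\mu)\in\ell_1\times\IR$ we write
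\[\|v\|:=\|u\|+|\mu|,\qquad\|v\|_m:=\|u\|_m,\qquad Lv:=Tu-\mu y.\]
We proceed in three steps.

{\em Step 1: replacing the key by imitations.} Let $p_0$ be the first entry of $\xi_j$. Then $D:=\|p_0\|+1$ bounds the norm of the tip of every extension of $\xi_j$. We choose $d$ with $2^d\geq2D$.

We define a functional $\Theta$ whose oracles are $T$ and the public keys below $j$. On input $n$ it searches for finite initial segments of its oracles, with columns $\tau$, and for a finite name $\xi$ that extends $\xi_j$ and is supported below $|\tau|$. It requires that, with $\xi$ in the place of key $j$, this key is $\eta_q$--close and $\Psi(n+d)$ converges, say to $m$. This is a c.e.\ requirement, because all keys in $F_j$ are public. The output $\Theta(n)$ is the least number above $m$, above $|\tau|$ and above all earlier outputs. In the final world $\Theta$ is total, since late constructed conditions provide witnesses.

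We claim that if $h\leq q^-$ computes $\Theta(n)$, then in each regular world below $h$ there is a pair $v_n$ with
\begin{equation}
\label{eq:vn}
Lv_n=0,\qquad\|v_n\|=1,\qquad\|v_n\|_{\Theta(n)}\leq2^{-n}.
\end{equation}
Indeed, let the name $\xi$ found by the search have tip $p$ and step $r$. The state $(\sigma_h,\xi)$ with the bound $\eta_q$ is a condition below $q$ that computes $\Psi(n+d)=m$. So Lemma~\ref{lem:revival} provides $z,\lambda$ for $\varepsilon=2^{-n-d}$. We put $\mu:=-\lambda/r$ and $v:=(z+\mu p,\mu)$. Then $Lv=0$ and $\frac12\leq\|z\|\leq D\|v\|$. Moreover, $\|v\|_{\Theta(n)}\leq\|z\|_m\leq\varepsilon$, as $p$ is supported below $\Theta(n)$. Thus $v_n:=v/\|v\|$ satisfies (\ref{eq:vn}).

{\em Step 2: the functional $\Psi'$.} Given $i$, let $\delta:=2^{-i}$ and $J:=5/\delta$. In the final world the set
\[K:=\{v:\tfrac12\leq\|v\|\leq1\mbox{ and }(\forall n)\ \|v\|_{\Theta(n)}\leq J2^{-n}\}\]
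is compact, and the first components of its members are $V_{j-1}$--bounded. Since key $j$ is public, $L$ has no zero in $K$. Hence $\|Lv\|$ has a positive lower bound on $K$.

Let $K_N$ consist of those $(u,\mu)\in K$ for which $u$ is supported below $\Theta(N)$. This finite-dimensional set only depends on $J$ and $\Theta(0),\dots,\Theta(N)$. For all large $N$ we have $J2^{-N}\leq\frac12$ and
\begin{equation}
\label{eq:finite}
\|Tu-\mu a_N\|>(J+1)2^{-N}\quad\mbox{for all }(u,\mu)\in K_N,
\end{equation}
where $a_N$ is the $N$--th entry of $\Phi_j$. Statement (\ref{eq:finite}) involves only the first $\Theta(N)$ columns of $T$. It is a sentence of linear real arithmetic with rational coefficients, and hence it is decidable. We let $\Psi'(i)$ search for such an $N$ and output $\Theta(N)$. Then $\Psi'$ is total in the final world, and its oracles are those of $\Theta$.

{\em Step 3: certification.} Suppose that $h\leq q^-$ computes $\Psi'(i)=\Theta(N)$, where $i\geq1$. We work in a regular world below $h$, so that (\ref{eq:finite}) holds and we have pairs $v_n=(u_n,\mu_n)$ as in (\ref{eq:vn}) for all $n\leq N$. Suppose that this world has no $(\Theta(N),\delta)$--vector. We claim that
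\begin{equation}
\label{eq:tails}
\|v_N\|_{\Theta(n)}\leq J2^{-n}\quad\mbox{for all }n\leq N.
\end{equation}
If $2^{-n}>\delta/3$, then $J2^{-n}>1$ and there is nothing to prove. So let $2^{-n}\leq\delta/3$. Then $\mu_n\neq0$, since otherwise $u_n$ would be a $(\Theta(N),\delta)$--vector. The pair $\mu_nv_N-\mu_Nv_n$ has the form $(z,0)$ with $Tz=0$. By our supposition,
\[\|z\|\leq\frac{\|z\|_{\Theta(N)}}{\delta}\leq(|\mu_n|+|\mu_N|)\frac{2^{-n}}{\delta}\leq\frac{|\mu_n|+|\mu_N|}{3}.\]
As $\|z\|\geq|\mu_N|-|\mu_n|$, this gives $|\mu_N|\leq2|\mu_n|$. Therefore
\[|\mu_n|\cdot\|v_N\|_{\Theta(n)}\leq\|z\|+|\mu_N|2^{-n}\leq|\mu_n|\Big(\frac3\delta+2\Big)2^{-n}\leq|\mu_n|J2^{-n},\]
which proves (\ref{eq:tails}).

Let $u$ be $u_N$ with all coordinates from $\Theta(N)$ on set to $0$. By (\ref{eq:tails}) we have $(u,\mu_N)\in K_N$ and $\|u-u_N\|\leq J2^{-N}$. Since $Tu_N=\mu_Ny$, $\|T\|\leq1$ and $|\mu_N|\leq1$, we obtain $\|Tu-\mu_Na_N\|\leq(J+1)2^{-N}$. This contradicts (\ref{eq:finite}). Hence the world has a $(\Psi'(i),2^{-i})$--vector, and $q^-$ certifies $\Psi'$.
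\end{proof}

\begin{corollary}[No bounded kernel vectors]
\label{cor:kernel}
For every $k$, the only $V_k$--bounded vector in the kernel of $T$ is $0$.
\end{corollary}
\begin{proof}
Let $z\neq0$ be such a vector. Then there is a functional $\Psi$ that is total on $V_k$ and such that $z$ is a $(\Psi(n),2^{-n})$--vector for all $n\geq1$. We consider a step at which $\Psi$ was tested. By Proposition~\ref{prop:elimination} the current condition did not certify $\Psi$. So we ensured that the final world has no $(\Psi(n),2^{-n})$--vector for some $n\geq1$. This is a contradiction.
\end{proof}

\begin{theorem}[Inverse mapping theorem]
\label{thm:IMT}
There is an $\omega$--model of $\RCA_0$ in which some operator $T:\ell_1\to\ell_1$ with $\|Te_i\|\to0$ is bijective. In this model $\IMT$ and $\CGT$ fail. In particular, neither is provable in $\RCA_0$, even with full induction.
\end{theorem}
\begin{proof}
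Let $\MM$ consist of the sets that are computable from some $V_k$. This is a Turing ideal that contains $T$. By Corollary~\ref{cor:kernel}, $T$ is injective on the points of $\MM$.

Let $y\in\ell_1$ have a name that is computed from $V_k$ by a functional $\Phi$. When we treated $\Phi$, we cannot have made its output finite. So we introduced a key $j$ with $y_j=y$ for which all keys in $F_j$ are public. If key $j$ is public, then $x_j$ is a preimage of $y$ in $\MM$.

Otherwise there is a pair $(u,\mu)\neq(0,0)$ with $Tu=\mu y$ and $V_{j-1}$--bounded $u$. By Corollary~\ref{cor:kernel} we have $\mu\neq0$. Thus $w:=u/\mu$ is a preimage of $y$ that lies in a set
\[A=\{v\in\ell_1:\|v\|\leq c\mbox{ and }(\forall n)\ \|v\|_{g(n)}\leq2^{-n}\}\]
with $c\in\IN$ and a $V_{j-1}$--computable $g$. Differences of members of $A$ are $V_{j-1}$--bounded, so $T$ is injective on $A$, again by Corollary~\ref{cor:kernel}. Relative to $V_{j-1}$, the set $A$ is computably compact and the function $v\mapsto\|Tv-y\|$ is computable. The unique zero of a computable function on a computably compact set is computable. Hence $w$ is a point of $\MM$.

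So $T$ is bijective in $\MM$. Since $\|Te_i\|\to0$, there is no $c$ with $\|e_i\|\leq c\|Te_i\|$ for all $i$. Thus $\IMT$ fails, and $\CGT$ fails by Lemma~\ref{lem:graphs}.
\end{proof}

The graph $\{(y,x):Tx=y\}$ is also given by negative information. So the closed graph theorem fails in $\MM$ under either of the two usual codings of closed sets.

By Theorem~\ref{thm:OMT}, the premise of surjectivity in $\OMT$ can be traded for the arithmetical premise of a choice principle. For the other two theorems no such trade is possible.

\begin{corollary}[Irreducible premises]
No set of $\Pi^1_2$ sentences has the same $\omega$--models as $\IMT$ or $\CGT$ over $\RCA_0$.
\end{corollary}
\begin{proof}
The model from Theorem~\ref{thm:IMT} is the union of a chain of principal ideals, each of which satisfies $\IMT$ and $\CGT$ by Theorem~\ref{thm:principal}. Sentences of complexity $\Pi^1_2$ are preserved under such unions.
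\end{proof}

Our construction adds no paths through infinite binary trees, and it uses that the norm of an operator on $\ell_1$ is controlled column by column. This leaves two cases open.

\begin{question}
Does $\WKL_0$ prove $\IMT$? Does $\RCA_0$ prove $\IMT$ for operators on $\ell_2$?
\end{question}

\end{document}
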